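\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\title{Perturbations of approximately degradable quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cN$ be an $\eps$-degradable quantum channel with $d$-dimensional output. We show that $\cN$ lies within $\sqrt{\eps}$, in the diamond norm, of a degradable channel with a larger output space. For $0<\eps\leq 1/20$, an output of dimension at most $3d^4/\eps^2$ suffices to come within $9\sqrt\eps$. We also construct examples, with $\eps$ arbitrarily small, at distance more than $1/16$ from every degradable channel whose output has dimension at most $d^{1.002}$. In particular there is no dimension-free perturbation theorem in the original output space, which answers a question of Sutter, Scholz, Winter and Renner.
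\end{abstract}

\maketitle

\section{Introduction}

This paper compares two ways in which a quantum channel can be almost degradable. The comparison is a perturbation problem for completely positive maps, and its outcome depends on how far one may enlarge the output space.

All Hilbert spaces are finite dimensional, and $L(A)$ denotes the algebra of operators on $A$. A \emph{channel from $A$ to $B$} is a completely positive, trace preserving map $\cN:L(A)\to L(B)$. A \emph{dilation} of $\cN$ is an isometry $V:A\to E\otimes B$ with $\cN(\rho)=\Tr_E V\rho V^*$. The associated \emph{complementary channel} is $\cN^c(\rho)=\Tr_BV\rho V^*$. Devetak and Shor \cite{DS} call $\cN$ \emph{degradable} if $\cN^c=\cD\cN$ for some channel $\cD$, and they showed that the quantum capacity of such a channel has a single-letter formula. Sutter, Scholz, Winter and Renner \cite{SSWR} call $\cN$ \emph{$\eps$-degradable} if
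\[
\|\cN^c-\cD\cN\|_\diamond\leq\eps
\]
for some channel $\cD$. Neither notion depends on the choice of $V$. The capacity formula survives for $\eps$-degradable channels up to an error controlled by $\eps$ and $\dim E$. This is the basis of the capacity estimates for low-noise channels in \cite{LLS}.

It is also proved in \cite{SSWR} that a channel within $\eps$ of a degradable channel is $(\eps+2\sqrt\eps)$-degradable. The converse was left open there.

\begin{question}\label{q:main}
Is there a function $\theta$, with $\theta(\eps)\to0$ as $\eps\to0$, such that every $\eps$-degradable channel from $A$ to $B$ is within $\theta(\eps)$ of a degradable channel from $A$ to $B$? The function is not to depend on $A$ or $B$.
\end{question}

For fixed $A$ and $B$, compactness provides such a function. Lower bounds on the distance to the degradable channels were obtained by Shirokov and Bulinski \cite{SB}. We know of no earlier dimension-free upper bound in terms of $\eps$. One difficulty is that the degradable channels do not form a convex set \cite{CRS}.

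In the first part of the paper we allow $B$ to be enlarged, and then the distance can be computed exactly. In the worst-case Bures angle, it is one half of the least angle between $\cN^c$ and a channel of the form $\cD\cN$ (Theorem \ref{thm:exact}). This gives the bound $\sqrt\eps$ in the diamond norm. At the cost of a constant factor, the dimension of the new output can be bounded by a polynomial in $\dim B$ and $1/\eps$, whatever the input and the environment may be (Theorem \ref{thm:poly}).

In the second part we show that a polynomial enlargement is also necessary (Theorem \ref{thm:counter}). In particular, Question \ref{q:main} has a negative answer. The proof rests on a four-party tensor whose tensor powers can be approximated by tensors of small rank across either of two cuts, but not across both at once (Proposition \ref{prop:rank}).

Our results parallel Eckhardt's work \cite{Eck} on completely positive maps $M_n\to B(H)$ that are almost complete isometries. He reduces the perturbation problem to finding one vector that nearly norms a compact convex set of operators. The minimax theorem supplies a state with this property, an amplification turns the state into a vector, and a cutdown produces the exact structure \cite[Lemmas 2.20, 2.21 and Theorem 2.25]{Eck}. He also shows that the amplification cannot be omitted \cite[Corollary 2.17]{Eck}. We apply his minimax lemma to a convex set of compressions of the flip on $E\otimes E$. The minimax theorem was used earlier to compare dilations by Kretschmann, Schlingemann and Werner \cite{KSW}, and flip-invariant dilations of exactly degradable channels appear in the work of Morgan and Winter \cite{MW}. Proposition \ref{prop:rank} is related to a recent theorem of Collins \cite{Col}, who showed that the typical purity and operator norm bounds for overlapping marginals cannot in general be met simultaneously. We need a statement about ranks and prove it directly.

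We now fix notation. Inner products are linear in the first variable, logarithms are natural, and $\re x=(x+x^*)/2$. An operator on some factors of a tensor product acts as the identity on the others. If $B\subseteq\widehat B$, we regard a channel with output $B$ as a channel with output $\widehat B$. The fidelity of two states is $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$. For channels $\cN,\cM$ with the same input $A$ and the same output, put
\[
F(\cN,\cM)=\min_\Omega F\big((\mathrm{id}\otimes\cN)(\Omega\Omega^*),(\mathrm{id}\otimes\cM)(\Omega\Omega^*)\big),
\qquad \Theta(\cN,\cM)=\arccos F(\cN,\cM),
\]
where $\Omega$ runs over the unit vectors of $R\otimes A$ and $R$ is a copy of $A$. The angle $\Theta$ is a metric, and it does not increase when both channels are followed by the same channel. The Fuchs--van de Graaf inequalities give
\begin{equation}\label{eq:fvdg}
2\big(1-F(\cN,\cM)\big)\leq\|\cN-\cM\|_\diamond\leq2\sin\Theta(\cN,\cM).
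\end{equation}
We use Uhlmann's theorem in the following form. If the unit vectors $x\in H\otimes K$ and $y\in H\otimes K'$ have marginals $\rho$ and $\sigma$ on $H$, then $F(\rho,\sigma)$ is the maximum of $\re\la Cy,x\ra$ over contractions $C:K'\to K$. When $K=K'$, the maximum is attained at a unitary. See \cite{Wat} for these inequalities and for Uhlmann's theorem. In particular, if $V$ and $\widehat V$ are dilations of $\cN$ and $\cM$ with the same environment and $\re V^*\widehat V\geq t1$, then
\begin{equation}\label{eq:overlap}
F(\cN,\cM)\geq t,\qquad F(\cN^c,\cM^c)\geq t,\qquad \|V-\widehat V\|^2\leq2(1-t).
\end{equation}

\section{Perturbations}

We first show that an almost degradable channel has a dilation that is almost invariant under a flip. Cutting down to the invariant vectors then gives a degradable channel. A second cutdown controls the dimension of its output.

\subsection{Symmetric dilations}

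Eckhardt deduces the following statement from Ky Fan's minimax theorem \cite{Fan}. If $Y$ is a compact convex set of positive elements of a $C^*$-algebra, all of norm at least $r$, then there is a single state whose value on every element of $Y$ is at least $r$ \cite[Lemma 2.21]{Eck}. We use it in the contrapositive.

\begin{lemma}\label{lem:minimax}
Let $X\subset L(A)$ be a compact convex set of self-adjoint operators and let $t\in\mathbb R$. Suppose that for every state $\rho$ there is an $x\in X$ with $\Tr(\rho x)\geq t$. Then there is an $x\in X$ with $x\geq t1$.
\end{lemma}

\begin{proof}
Choose $c\geq\max_{x\in X}\|x\|$. If the conclusion fails, then $r=\min_{x\in X}\|c1-x\|>c-t$. The quoted lemma, applied to $c1-X$, gives a state $\rho$ with $\Tr(\rho x)\leq c-r<t$ for every $x\in X$. This contradicts the hypothesis.
\end{proof}

The next lemma is a form of the continuity theorem of \cite{KSW}. We include its short proof.

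\begin{lemma}\label{lem:ksw}
Let $\cN,\cM$ be channels from $A$ to $B$, and let $V:A\to E\otimes B$ be a dilation of $\cN$. There are a space $\widehat E\supseteq E$ and a dilation $\widehat V:A\to\widehat E\otimes B$ of $\cM$ such that $\re V^*\widehat V\geq F(\cN,\cM)1$.
\end{lemma}

\begin{proof}
Let $V_1:A\to E_1\otimes B$ be a dilation of $\cM$. Let $X$ consist of the operators $\re V^*CV_1$, where $C:E_1\to E$ is a contraction. Uhlmann's theorem, applied to a purification of each $\rho$, verifies the hypothesis of Lemma \ref{lem:minimax} with $t=F(\cN,\cM)$. So there is one $C$ with $\re V^*CV_1\geq t1$. Put $\widehat E=E\oplus E_1$ and $\widehat V=CV_1\oplus(1-C^*C)^{1/2}V_1$.
\end{proof}

From now on $E'$ denotes a second copy of $E$, and $S$ denotes the flip on $E\otimes E'$.

\begin{defn}
A \emph{splitting} of $B$ over $E$ consists of a Hilbert space $G$, a self-adjoint unitary $Z$ on $G$ and an isometry $W:B\to E'\otimes G$. Given a splitting, we write
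\[
\Sigma=S\otimes Z\in L(E\otimes E'\otimes G),\qquad T=W^*\Sigma W\in L(E\otimes B).
\]
The set of all operators $T$ obtained in this way is denoted by $\cT(E,B)$.
\end{defn}

\begin{lemma}\label{lem:convex}
The set $\cT(E,B)$ is compact and convex.
\end{lemma}

\begin{proof}
Given a splitting, put $\Phi_\pm(x)=\frac12W^*(x\otimes(1\pm Z))W$. These are completely positive maps $L(E)\to L(B)$ whose sum is unital. If $(m_{ij})$ are matrix units for $L(E)$, then
\begin{equation}\label{eq:T}
T=\sum_{i,j}m_{ij}\otimes(\Phi_+-\Phi_-)(m_{ji}).
\end{equation}
Conversely, every pair of completely positive maps with unital sum comes from a splitting, by taking the direct sum of their Stinespring dilations. These pairs form a compact convex set, and \eqref{eq:T} is linear in the pair.
\end{proof}

\begin{proposition}\label{prop:sym}
Let $V:A\to E\otimes B$ be a dilation of $\cN$, and let $\cD$ be a channel from $B$ to $E$. There is a splitting of $B$ over $E$ such that
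\[
V^*TV\geq F(\cN^c,\cD\cN)1.
\]
In particular, if $\cN$ is degradable, then there is a splitting with $\Sigma WV=WV$.
\end{proposition}

\begin{proof}
Put $t=F(\cN^c,\cD\cN)$. By Lemmas \ref{lem:minimax} and \ref{lem:convex}, it is enough to find, for each state $\rho$ on $A$, a splitting with $\Tr(\rho V^*TV)\geq t$.

Let $\Omega\in R\otimes A$ be a purification of $\rho$. Choose an isometry $W_0:B\to E'\otimes G_0$ with $\cD(\sigma)=\Tr_{G_0}W_0\sigma W_0^*$, and set $x=W_0V\Omega$. The marginals of $x$ and $Sx$ on $R\otimes E$ are
\[
(\mathrm{id}\otimes\cN^c)(\Omega\Omega^*)\quad\text{and}\quad(\mathrm{id}\otimes\cD\cN)(\Omega\Omega^*).
\]
Uhlmann's theorem gives a unitary $U$ on $E'\otimes G_0$ with $\re\la Ux,Sx\ra\geq t$. Let $G=G_0\oplus G_0$, let $Z$ exchange the two summands, and put $W=(W_0\oplus UW_0)/\sqrt2$. Then $WV\Omega=(x\oplus Ux)/\sqrt2$, so
\[
\Tr(\rho V^*TV)=\tfrac12\big(\la SUx,x\ra+\la Sx,Ux\ra\big)=\re\la Ux,Sx\ra\geq t.
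\]
For the last assertion take $t=1$ and note that $\|(1-\Sigma)WV\|^2=2\|1-V^*TV\|$.
\end{proof}

\subsection{The case of an unrestricted output space}

Given a splitting, we identify $B$ with the subspace $W(B)$ of $E'\otimes G$. The isometry $Y=WV$ is then a dilation of $\cN$.

\begin{lemma}\label{lem:cut}
Let $Q$ be a projection on $E\otimes E'\otimes G$ with $\Sigma Q=Q$. Suppose that $\|(1-Q)Y\|\leq\sin\alpha$, where $0\leq\alpha<\pi/2$. Then
\[
\widehat Y=QY(Y^*QY)^{-1/2}
\]
is a dilation of a degradable channel $\cM$ from $A$ to $E'\otimes G$, and $\Theta(\cM,\cN)\leq\alpha$.
\end{lemma}

\begin{proof}
We have $Y^*QY\geq(\cos^2\alpha)1$, so $\widehat Y$ is a well-defined isometry. Since $S\widehat Y=Z\widehat Y$, the marginals of $\widehat Y\rho\widehat Y^*$ on $E$ and on $E'$ agree for every $\rho$. Thus $\cM^c=\Tr_G\circ\,\cM$. Finally, $Y^*\widehat Y=(Y^*QY)^{1/2}\geq(\cos\alpha)1$, and \eqref{eq:overlap} applies.
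\end{proof}

\begin{theorem}\label{thm:exact}
For every channel $\cN$ from $A$ to $B$,
\begin{equation}\label{eq:exact}
\min_{\cM}\Theta(\cM,\cN)=\frac12\min_{\cD}\Theta(\cN^c,\cD\cN).
\end{equation}
Here $\cD$ runs over the channels from $B$ to $E$, and $\cM$ runs over the degradable channels from $A$ to spaces containing $B$. In particular, if $\cN$ is $\eps$-degradable, then there is such an $\cM$ with $\|\cM-\cN\|_\diamond\leq\sqrt\eps$.
\end{theorem}

\begin{proof}
The minimum over $\cD$ exists by compactness. Call it $\beta$, so that $0\leq\beta\leq\pi/2$. Proposition \ref{prop:sym} gives a splitting with $Y^*\Sigma Y\geq(\cos\beta)1$. For $Q=(1+\Sigma)/2$ we get
\[
\|(1-Q)Y\|^2\leq\frac{1-\cos\beta}{2}=\sin^2(\beta/2).
\]
Lemma \ref{lem:cut} now produces a degradable $\cM$ with $\Theta(\cM,\cN)\leq\beta/2$.

Conversely, let $\cM$ be degradable with output $\widehat B\supseteq B$. By Lemma \ref{lem:ksw} and \eqref{eq:overlap}, it has a complementary channel with output $\widehat E\supseteq E$ such that $\Theta(\cN^c,\cM^c)\leq\Theta(\cN,\cM)$. Choose a channel $\widehat\cD$ with $\widehat\cD\cM=\cM^c$. Then
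\[
\Theta(\cN^c,\widehat\cD\cN)\leq\Theta(\cN^c,\cM^c)+\Theta(\widehat\cD\cM,\widehat\cD\cN)\leq2\Theta(\cM,\cN).
\]
Restrict $\widehat\cD$ to $L(B)$ and follow it by a channel from $\widehat E$ to $E$ that is the identity on $L(E)$. This shows that $\beta\leq2\Theta(\cM,\cN)$, which proves \eqref{eq:exact}.

If $\cN$ is $\eps$-degradable, then $2(1-\cos\beta)\leq\eps$ by \eqref{eq:fvdg}. The channel constructed above therefore satisfies $\|\cM-\cN\|_\diamond\leq2\sin(\beta/2)\leq\sqrt\eps$.
\end{proof}

\begin{remark}
The number $\cos\beta$ is the largest $t$ such that $V^*TV\geq t1$ for some $T\in\cT(E,B)$. One inequality is Proposition \ref{prop:sym}. The other follows from \eqref{eq:overlap} applied to $Y$ and $\Sigma Y$. By \eqref{eq:T}, the distance \eqref{eq:exact} can therefore be computed by a semidefinite program.
\end{remark}

\subsection{Bounding the output dimension}

The spaces $E$ and $G$ may be much larger than $B$. The next estimate, which is akin to the operator form of weak monotonicity in \cite{LKH}, lets us discard most of both.

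\begin{lemma}\label{lem:cs}
Fix a splitting and a projection $g\in L(G)$ that commutes with $Z$. Put $q_g=\Tr_G(gWW^*g)$, and regard it as an operator on $E$. Then
\[
|\la\Sigma gWx,Wy\ra|\leq\|q_g^{1/2}x\|\,\|q_g^{1/2}y\|\qquad\text{for all }x,y\in E\otimes B.
\]
\end{lemma}

\begin{proof}
Let $(\gamma_k)$ be an orthonormal basis of $gG$ with $Z\gamma_k=z_k\gamma_k$, where $z_k=\pm1$. Put $K_k=(1\otimes\gamma_k^*)W$, so that $q_g=\sum_kK_kK_k^*$. Write $x=\sum_ix_i\otimes b_i$ and $y=\sum_jy_j\otimes b_j$ in an orthonormal basis $(b_i)$ of $B$. Then
\[
\la\Sigma gWx,Wy\ra=\sum_{i,j,k}z_k\la K_kb_i,y_j\ra\la x_i,K_kb_j\ra.
\]
We have $\sum_{i,j,k}|\la K_kb_i,y_j\ra|^2=\|q_g^{1/2}y\|^2$, and likewise for $x$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{theorem}\label{thm:poly}
Let $0<\eps\leq1/20$, and let $\cN$ be an $\eps$-degradable channel from $A$ to $B$ with $\dim B=d$. There are a space $\widehat B\supseteq B$ and a degradable channel $\cM$ from $A$ to $\widehat B$ such that
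\[
\dim\widehat B\leq3d^4/\eps^2\qquad\text{and}\qquad\|\cM-\cN\|_\diamond\leq9\sqrt\eps.
\]
Moreover, $\dim A\leq2d^6/\eps^3$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:sym} and \eqref{eq:fvdg}, there is a splitting with $V^*TV\geq(1-\eps/2)1$. Hence $Y=WV$ satisfies
\begin{equation}\label{eq:almost}
\|(1-\Sigma)Y\|\leq\sqrt\eps.
\end{equation}

We first cut down $E$. The positive operator $q=\Tr_GWW^*$ has trace $d$. Let $e$ be its spectral projection for $[\eps/d,\infty)$, so that $\rank e\leq d^2/\eps$. Write $e'$ for the same projection acting on $E'$. Take a unit vector $a\in A$ and put $x=(1-e)Va$. By \eqref{eq:almost} and Lemma \ref{lem:cs} with $g=1$,
\[
\|x\|^2=\la Wx,Ya\ra\leq|\la\Sigma Wx,WVa\ra|+\sqrt\eps\,\|x\|
\leq\sqrt{\eps/d}\,\|x\|\sqrt d+\sqrt\eps\,\|x\|.
\]
Together with \eqref{eq:almost}, this gives
\begin{equation}\label{eq:e}
\|(1-e)Y\|\leq2\sqrt\eps,\qquad\|(1-e')Y\|=\|(1-e)\Sigma Y\|\leq3\sqrt\eps.
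\end{equation}

Next we cut down $G$. Put $s_0=\Tr_{E'}WW^*$ and $s=s_0+Zs_0Z$. Then $s$ commutes with $Z$ and has trace $2d$. Let $g$ be its spectral projection for $[\eps/d,\infty)$, so that $\rank g\leq2d^2/\eps$.

Let $(b_i)$ be an orthonormal basis of $B$. The marginal of the vector $(1-g)Wb_i$ on $G$ is dominated by $(1-g)s(1-g)$, so it has norm at most $\eps/d$. The marginal of this vector on $E'$ has the same norm. Summing over $i$ gives $\|q_{1-g}\|\leq\eps$. For a unit vector $a\in A$, put $u=\|(1-g)Ya\|$. By \eqref{eq:almost} and Lemma \ref{lem:cs},
\[
u^2\leq|\la\Sigma(1-g)Ya,Ya\ra|+\sqrt\eps\,u\leq\eps+\sqrt\eps\,u.
\]
Therefore
\begin{equation}\label{eq:g}
\|(1-g)Y\|\leq2\sqrt\eps.
\end{equation}

The projection $ee'g$ commutes with $\Sigma$. So $Q=\frac12(1+\Sigma)ee'g$ is a projection, $\Sigma Q=Q$, and
\[
1-Q\leq\tfrac12(1-\Sigma)+(1-e)+(1-e')+(1-g).
\]
By \eqref{eq:almost}, \eqref{eq:e} and \eqref{eq:g},
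\[
\|(1-Q)Y\|^2\leq(\tfrac14+4+9+4)\eps<18\eps<1.
\]
Lemma \ref{lem:cut} and \eqref{eq:fvdg} give a degradable $\cM$ with $\|\cM-\cN\|_\diamond\leq2\sqrt{18\eps}\leq9\sqrt\eps$. Its outputs are supported on $e'E'\otimes gG$. We may thus take
\[
\widehat B=W(B)+(e'E'\otimes gG),
\]
which has dimension at most $d+2d^4/\eps^2\leq3d^4/\eps^2$. Finally, $QY$ is injective, so $\dim A\leq\rank Q\leq2d^6/\eps^3$.
\end{proof}

As a consequence, only the dimension of the output can obstruct a positive answer to Question \ref{q:main}.

\begin{corollary}
For every $d\in\mathbb N$ and $\delta>0$ there is an $\eps>0$ such that every $\eps$-degradable channel with $d$-dimensional output is within $\delta$ of a degradable channel with the same input and output spaces.
\end{corollary}

\begin{proof}
Otherwise there are $(1/k)$-degradable counterexamples $\cN_k$ for all $k\geq20$. Theorem \ref{thm:poly} with $\eps=1/20$ bounds their input dimensions. Passing to a subsequence, we may assume that they have the same input, output and environment, and that their dilations and degrading channels converge. The limit of the $\cN_k$ is then degradable, which is a contradiction.
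\end{proof}

\section{The enlargement is necessary}

Suppose that $\Sigma WV=WV$ and $\Omega\in R\otimes A$. The vector $WV\Omega$ has Schmidt rank at most $\dim B$ across the cut $RE\,|\,E'G$. By invariance, it satisfies the same bound across $RE'\,|\,EG$. We will construct channels for which these two bounds can hold approximately but not exactly.

\subsection{A technical result}

For $\varphi\in R\otimes E\otimes E'\otimes G$, let $[\varphi]_1$ be the matrix of coefficients of $\varphi$, with rows indexed by a product basis of $R\otimes E$ and columns by a product basis of $E'\otimes G$. Put $[\varphi]_2=[S\varphi]_1$. Applying an operator to one of the four factors does not increase the rank of either matrix. For $i=1,2$, duality between the operator norm and the trace norm gives
\begin{equation}\label{eq:dual}
|\la\chi,\varphi\ra|\leq\|[\chi]_i\|\,(\rank[\varphi]_i)^{1/2}\,\|\varphi\|.
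\end{equation}

Begin with four copies of $\C^2$, with basis $\delta_0,\delta_1$. Let $p$ be the projection of $\C^2\otimes\C^2$ onto the span of $\delta_0\otimes\delta_0+\delta_1\otimes\delta_1$. The vector $v=\sum_{i,j}\delta_i\otimes\delta_i\otimes\delta_j\otimes\delta_j$ has $[v]_1=2p$ and $[v]_2=1$. For $z\in\C$ define
\[
\psi_z=\frac1{\sqrt{12}}\Big(\frac{3-z}{2}\,v+z\,Sv\Big).
\]
Then
\begin{equation}\label{eq:flat}
[\psi_z]_1=\frac{3p+z(1-p)}{\sqrt{12}},\qquad
[\psi_z]_2=\frac{(3+3z)p+(3-z)(1-p)}{2\sqrt{12}}.
\end{equation}
The unit vector $\psi=\psi_1$ satisfies $S\psi=\psi$. It is the Choi vector of the universal qubit cloner of Bu\v zek and Hillery \cite{BH}.

Let $p$ act on $E'\otimes G$. By \eqref{eq:flat}, we have $\psi_z=p\psi+z(1-p)\psi$. The marginals of $p\psi$ and $(1-p)\psi$ on $R$ are $3/4$ and $1/4$ times the maximally mixed state.

Now take $n$-th tensor powers, so that each of $R,E,E',G$ is $(\C^2)^{\otimes n}$. Let $P_k\in L(E'\otimes G)$ be the sum of all tensor products of $k$ copies of $1-p$ and $n-k$ copies of $p$. These projections are mutually orthogonal, and
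\begin{equation}\label{eq:binom}
\psi_z^{\otimes n}=\sum_{k=0}^nz^kP_k\psi^{\otimes n},\qquad
\|P_k\psi^{\otimes n}\|^2=\pi_k:=\binom nk\Big(\frac14\Big)^k\Big(\frac34\Big)^{n-k}.
\end{equation}
The entanglement entropy of $\psi$ across either cut is
\[
h=\log(4/\sqrt3)=0.83698\ldots.
\]
Hence $\psi^{\otimes n}$ can be approximated by vectors of rank $\exp(nh+o(n))$ across either one of the two cuts. We show that a strictly larger exponent is needed for both.

\begin{proposition}\label{prop:rank}
Let $\mu_n$ be the supremum of $|\la\psi^{\otimes n},\varphi\ra|$ over all $\varphi$ with $\|\varphi\|\leq1$ and
\[
\rank[\varphi]_1\leq\exp(0.839\,n),\qquad\rank[\varphi]_2\leq\exp(0.839\,n).
\]
Then $\mu_n\to0$.
\end{proposition}

\begin{proof}
Put $r=0.839$ and $w=\log3$. Fix $\varphi$ as in the statement, and consider the entire function
\[
\Gamma(\zeta)=\exp(-n\zeta/4)\,\big\la\psi_{\exp\zeta}^{\otimes n},\varphi\big\ra.
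\]
It is bounded on the strip $0\leq\re\zeta\leq w$. We estimate it on the boundary.

If $|z|=1$, then $\|\psi_z\|=1$. So $|\Gamma|\leq1$ on the imaginary axis.

If $|z|=3$, then $\|[\psi_z]_1\|=\sqrt3/2$ by \eqref{eq:flat}. Since $3^{-1/4}\sqrt3/2=\exp(-h/2)$, inequality \eqref{eq:dual} with $i=1$ gives
\[
\log|\Gamma(\zeta)|\leq\tfrac n2(r-h)\leq\tfrac n2(0.0021)\qquad\text{when }\re\zeta=w.
\]

If $|z|=1$ and $\re z\leq0$, then $|3+3z|^2\leq18$ and $|3-z|^2\leq16$, so $\|[\psi_z]_2\|^2\leq3/8$. Let $I=\{iy:\pi/2\leq|y|\leq3\pi/2\}$. Since $\log(8/3)>0.98$, inequality \eqref{eq:dual} with $i=2$ gives
\[
\log|\Gamma(\zeta)|\leq\tfrac n2\big(r-\log(8/3)\big)\leq-\tfrac n2(0.14)\qquad\text{when }\zeta\in I.
\]

For $0<t<w$, the value $\log|\Gamma(t)|$ is at most the Poisson integral of the boundary values of $\log|\Gamma|$. This is Hirschman's form of the three lines theorem \cite{Hir}. Seen from $t$, the right edge of the strip has harmonic measure $t/w$. On the left edge, harmonic measure has density
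\[
\frac{\sin(\pi t/w)}{2w\big(\cosh(\pi y/w)-\cos(\pi t/w)\big)}.
\]
Replacing $-\cos(\pi t/w)$ by $1$ and integrating, we find that the harmonic measure of $I$ is at least
\[
\frac{\sin(\pi t/w)}{\pi}\Big(\tanh\frac{3\pi^2}{4w}-\tanh\frac{\pi^2}{4w}\Big).
\]
The difference in parentheses is $0.0221\ldots$. So there is an absolute constant $t_0>0$ such that this measure is at least $0.02\,t/w$ for $0<t\leq t_0$. For such $t$,
\begin{equation}\label{eq:small}
\log|\Gamma(t)|\leq\frac{nt}{2w}\,(0.0021-0.02\cdot0.14)\leq-\frac{nt}{4000}.
\end{equation}

It remains to compare $\Gamma(t)$ with $\Gamma(0)$. Let $X$ be a random variable that takes the value $k-n/4$ with probability $\pi_k$. By \eqref{eq:binom} and $\|\varphi\|\leq1$,
\[
|\Gamma(t)-\Gamma(0)|^2\leq\mathbb E\big(\exp(tX)-1\big)^2\leq\mathbb E\exp(2tX)-1\leq\exp(nt^2/2)-1.
\]
The second step is Jensen's inequality and the third is Hoeffding's lemma. Take $t=n^{-3/4}$ and combine this with \eqref{eq:small}. For large $n$ we obtain
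\[
\mu_n\leq\exp(-n^{1/4}/4000)+\big(\exp(n^{-1/2}/2)-1\big)^{1/2},
\]
which tends to $0$.
\end{proof}

\subsection{The examples}

We keep the notation above and mostly suppress the index $n$. Let $A_0=(\C^2)^{\otimes n}$, and let $\Omega\in R\otimes A_0$ be the standard maximally entangled unit vector. Define $V_0:A_0\to E\otimes E'\otimes G$ by $V_0\Omega=\psi^{\otimes n}$. The marginal of $P_k\psi^{\otimes n}$ on $R$ is $\pi_k$ times the maximally mixed state. Hence $V_0$ is an isometry with
\[
SV_0=V_0,\qquad V_0^*P_kV_0=\pi_k1.
\]
Let $P$ be the sum of the $P_k$ with $k\leq(\frac14+10^{-4})n$, and let $B_0\subseteq E'\otimes G$ be its range. Then $V_0^*PV_0=\lambda1$ for a scalar $\lambda$, and Hoeffding's inequality gives
\begin{equation}\label{eq:lambda}
1-\lambda\leq\exp(-2\cdot10^{-8}n).
\end{equation}
Since $\rank P_k=\binom nk3^k=\pi_k(4/3)^n9^k$, we also have
\begin{equation}\label{eq:dimB0}
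\dim B_0\leq\exp\big(n(h+10^{-4}\log9)\big)\leq\exp(0.83721\,n).
\end{equation}

The first block of our channel is $V_0$ truncated by $P$. A nearby degradable channel might be degraded in a way unrelated to the partial trace over $G$. We add a second block to rule this out. Adjoin a unit vector $\omega$ to $E$, put $E_+=E\oplus\C\omega$, and extend $S$ to $E_+\otimes E_+'$. Define
\[
A=A_0\oplus B_0,\qquad B=B_0\oplus(\omega\otimes G)\subseteq E_+'\otimes G,
\]
and define $V:A\to E_+\otimes B$ by
\begin{equation}\label{eq:V}
V(a\oplus\xi)=\lambda^{-1/2}PV_0a+\frac{\omega\otimes\xi+S(\omega\otimes\xi)}{\sqrt2}.
\end{equation}
The three vectors $PV_0a$, $\omega\otimes\xi$ and $S(\omega\otimes\xi)$ lie in the mutually orthogonal spaces $E\otimes B_0$, $\omega\otimes B_0$ and $E\otimes\omega\otimes G$. So $V$ is an isometry. Let $\cN_n$ be the channel from $A$ to $B$ that it dilates. The input and output have the same dimension
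\[
d_n=2^n+\dim B_0.
\]

\begin{lemma}\label{lem:approx}
The channel $\cN_n$ is $\eps_n$-degradable, where $\eps_n=6\exp(-10^{-8}n)$.
\end{lemma}

\begin{proof}
Let $\widetilde V$ be given by \eqref{eq:V} with $V_0a$ in place of $\lambda^{-1/2}PV_0a$. Then $S\widetilde V=\widetilde V$, and
\[
\|V-\widetilde V\|^2=2-2\sqrt\lambda\leq2(1-\lambda).
\]
Let $\cD$ be the restriction of $\Tr_G$ to $L(B)$. The channels $\cN_n^c$ and $\cD\cN_n$ are obtained from $V$ and $SV$ by tracing out $E_+'\otimes G$. Therefore
\[
\|\cN_n^c-\cD\cN_n\|_\diamond\leq2\|V-SV\|\leq4\|V-\widetilde V\|\leq\eps_n
\]
by \eqref{eq:lambda}.
\end{proof}

\begin{theorem}\label{thm:counter}
For all sufficiently large $n$, the following holds. If $\widehat B\supseteq B$ and $\dim\widehat B\leq d_n^{1.002}$, then every degradable channel $\cM$ from $A$ to $\widehat B$ satisfies
\[
\|\cM-\cN_n\|_\diamond>1/16.
\]
\end{theorem}

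\begin{proof}
By \eqref{eq:dimB0}, we have $d_n\leq2\exp(0.83721\,n)$. Since $1.002\cdot0.83721<0.839$, it follows for large $n$ that
\begin{equation}\label{eq:dimhat}
\dim\widehat B\leq\exp(0.839\,n).
\end{equation}
Suppose that $\cM$ is degradable and $\|\cM-\cN_n\|_\diamond\leq1/16$. By Lemma \ref{lem:ksw}, \eqref{eq:fvdg} and \eqref{eq:overlap}, it has a dilation $\widehat V:A\to\widehat E\otimes\widehat B$ with
\[
\widehat E\supseteq E_+,\qquad\|\widehat V-V\|\leq1/4.
\]
Proposition \ref{prop:sym} gives a splitting $(\widehat G,Z,W)$ of $\widehat B$ over $\widehat E$ with $\Sigma W\widehat V=W\widehat V$. Consequently
\begin{equation}\label{eq:half}
\|(1-\Sigma)WV\|\leq1/2.
\end{equation}
Let $e$ and $e'$ be the projections of $\widehat E$ onto $E$ and of $\widehat E'$ onto $E'$.

We first use the second block to determine $e'W$ on $B_0$, up to an operator on the last factor. Define a contraction $J:G\to\widehat G$ by
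\[
J\gamma=Z(\omega^*\otimes1)W(\omega\otimes\gamma).
\]
We claim that
\begin{equation}\label{eq:pin}
\|e'W\xi-(1\otimes J)\xi\|\leq\tfrac12\|\xi\|\qquad\text{for all }\xi\in B_0.
\end{equation}
Write $\xi=\sum_i\eta_i\otimes\gamma_i$ with $\eta_i\in E'$ and $\gamma_i\in G$. By \eqref{eq:V},
\[
\sqrt2\,WV(0\oplus\xi)=\omega\otimes W\xi+\sum_i\eta_i\otimes W(\omega\otimes\gamma_i).
\]
The component of this vector in $\omega\otimes E'\otimes\widehat G$ is $\omega\otimes e'W\xi$. Its component in $E\otimes\omega\otimes\widehat G$ is carried by $\Sigma$ to $\omega\otimes(1\otimes J)\xi$. So the component of $(1-\Sigma)WV(0\oplus\xi)$ in $\omega\otimes E'\otimes\widehat G$ is
\[
2^{-1/2}\,\omega\otimes\big(e'W\xi-(1\otimes J)\xi\big).
\]
The vector $(1-\Sigma)WV(0\oplus\xi)$ changes sign under $\Sigma$, so its component in the orthogonal space $E\otimes\omega\otimes\widehat G$ has the same norm. Now \eqref{eq:pin} follows from \eqref{eq:half}.

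We turn to the first block. Consider the unit vectors
\[
\chi=V\Omega=\lambda^{-1/2}P\psi^{\otimes n}\in R\otimes E\otimes B_0,\qquad
y=W\widehat V\Omega\in R\otimes\widehat E\otimes\widehat E'\otimes\widehat G.
\]
They satisfy $\|y-W\chi\|\leq1/4$. Since $y\in R\otimes\widehat E\otimes W(\widehat B)$, we have $\rank[y]_1\leq\dim\widehat B$. Since $Sy=Zy$, we also have $\rank[y]_2\leq\dim\widehat B$. Put
\[
y_0=ee'y,\qquad\varphi=J^*y_0\in R\otimes E\otimes E'\otimes G.
\]
The vector $\varphi$ is obtained from $y$ by contractions on single factors. By \eqref{eq:dimhat}, it satisfies the conditions of Proposition \ref{prop:rank}.

As $eW\chi=W\chi$, we have $\|(1-e)y\|\leq1/4$. The invariance $\Sigma y=y$ then gives $\|(1-e')y\|\leq1/4$. Hence $\|y_0\|^2\geq7/8$. The operator norm estimate \eqref{eq:pin} persists after tensoring with the identity of $R\otimes E$, so
\[
\|y_0-J\chi\|\leq\|ee'(y-W\chi)\|+\|e'W\chi-J\chi\|\leq\tfrac14+\tfrac12.
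\]
It follows that
\[
\re\la\chi,\varphi\ra=\re\la J\chi,y_0\ra\geq\|y_0\|^2-\tfrac34\geq\tfrac18.
\]
Finally, $\|\chi-\psi^{\otimes n}\|^2=2-2\sqrt\lambda$. We conclude that
\[
\mu_n\geq\tfrac18-(2-2\sqrt\lambda)^{1/2}.
\]
For large $n$ this contradicts Proposition \ref{prop:rank} and \eqref{eq:lambda}.
\end{proof}

Taking $\widehat B=B$ and using Lemma \ref{lem:approx}, we obtain the answer to Question \ref{q:main}.

\begin{corollary}
For every $\eps>0$ there are a $d\in\mathbb N$ and an $\eps$-degradable channel from $\C^d$ to $\C^d$ whose diamond distance from every degradable channel from $\C^d$ to $\C^d$ exceeds $1/16$.
\end{corollary}

\section{Concluding Remarks}

Call an exponent $\kappa$ \emph{sufficient} if there are functions $\theta$ and $C$, with $\theta(\eps)\to0$ as $\eps\to0$, that have the following property for all small $\eps$. Every $\eps$-degradable channel with $d$-dimensional output is within $\theta(\eps)$ of a degradable channel whose output contains the original one and has dimension at most $C(\eps)d^\kappa$. Let $\kappa_0$ be the infimum of the sufficient exponents. Theorem \ref{thm:poly}, Lemma \ref{lem:approx} and Theorem \ref{thm:counter} show that
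\[
1.002\leq\kappa_0\leq4.
\]
We have not tried to optimize either number.

\begin{question}
What is the value of $\kappa_0$?
\end{question}

Theorem \ref{thm:exact} is an equality in the Bures angle, but the passage to the diamond norm uses both inequalities in \eqref{eq:fvdg}. We do not know whether the resulting bound $\sqrt\eps$ has the optimal order.

\begin{thebibliography}{99}

\bibitem{BH} V.~Bu\v zek and M.~Hillery, \emph{Quantum copying: beyond the no-cloning theorem}, Phys. Rev. A \textbf{54} (1996), 1844--1852.

\bibitem{Col} B.~Collins, \emph{The failure of simultaneous quantum typicality}, arXiv:2609.25726 (2026).

\bibitem{CRS} T.~S. Cubitt, M.~B. Ruskai and G.~Smith, \emph{The structure of degradable quantum channels}, J. Math. Phys. \textbf{49} (2008), 102104.

\bibitem{DS} I.~Devetak and P.~W. Shor, \emph{The capacity of a quantum channel for simultaneous transmission of classical and quantum information}, Comm. Math. Phys. \textbf{256} (2005), 287--303.

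\bibitem{Eck} C.~Eckhardt, \emph{Perturbations of completely positive maps and strong NF algebras}, Proc. Lond. Math. Soc. (3) \textbf{101} (2010), 795--820. Numbering refers to the arXiv version of June 2009.

\bibitem{Fan} K.~Fan, \emph{Fixed-point and minimax theorems in locally convex topological linear spaces}, Proc. Nat. Acad. Sci. U.S.A. \textbf{38} (1952), 121--126.

\bibitem{Hir} I.~I. Hirschman, Jr., \emph{A convexity theorem for certain groups of transformations}, J. Analyse Math. \textbf{2} (1953), 209--218.

\bibitem{KSW} D.~Kretschmann, D.~Schlingemann and R.~F. Werner, \emph{A continuity theorem for Stinespring's dilation}, J. Funct. Anal. \textbf{255} (2008), 1889--1904.

\bibitem{LLS} F.~Leditzky, D.~Leung and G.~Smith, \emph{Quantum and private capacities of low-noise channels}, Phys. Rev. Lett. \textbf{120} (2018), 160503.

\bibitem{LKH} T.-C. Lin, I.~H. Kim and M.-H. Hsieh, \emph{A new operator extension of strong subadditivity of quantum entropy}, Lett. Math. Phys. \textbf{113} (2023), 68.

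\bibitem{MW} C.~Morgan and A.~Winter, \emph{``Pretty strong'' converse for the quantum capacity of degradable channels}, IEEE Trans. Inform. Theory \textbf{60} (2014), 317--333.

\bibitem{SB} M.~E. Shirokov and A.~V. Bulinski, \emph{Lower bounds on distances between a given quantum channel and certain classes of channels}, arXiv:1705.04223 (2017).

\bibitem{SSWR} D.~Sutter, V.~B. Scholz, A.~Winter and R.~Renner, \emph{Approximate degradable quantum channels}, IEEE Trans. Inform. Theory \textbf{63} (2017), 7832--7844; arXiv:1412.0980.

\bibitem{Wat} J.~Watrous, \emph{The Theory of Quantum Information}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
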